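\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{prop}[theorem]{{\sc Proposition}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{{\sc Remark}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\scrZ}{\mathscr{Z}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sotimes}{\mathbin{\widetilde{\otimes}}}
\newcommand{\norm}[1]{\lVert #1\rVert_2}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[A short proof of the Poisson fourth moment theorems]{Fourth moment theorems on the Poisson space:\\ a short proof via bounded exponentials and truncation}
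\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it Keywords}: Poisson chaos; product formula; fourth moment theorem; contractions; carr\'e du champ.
{\it AMS Classification}: 60F05; 60H05; 60H07}

\begin{abstract}
We give a short proof, in any dimension and under the original hypotheses, of the theorem of D\"obler and Peccati (2018) relating the asymptotic normality of Poisson multiple integrals to fourth moments, contraction kernels and the carr\'e du champ. Their general product formula is obtained by testing against bounded exponential functionals. The rest follows from one polynomial identity, monotone convergence and the trapezoidal rule. No earlier product formula or fourth moment bound is used.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Overview}
A normalised sequence in a fixed Gaussian Wiener chaos is asymptotically normal exactly when its fourth moments tend to $3$. This is the fourth moment theorem (FMT) of Nualart and Peccati \cite{NP05}. In applications, the moment condition is usually traded for an equivalent condition on contraction kernels or Malliavin derivatives (see \cite[Chapter 5]{NP12}). On the Poisson space, the corresponding list of conditions was established by D\"obler and Peccati \cite{DP18b}. The purpose of this note is to reach their result by a shorter route.

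\smallskip

The existing proof is spread over three papers and has three substantial ingredients. The first is a product formula under minimal assumptions. In \cite{DP18b}, it is proved by expanding the iterated differences of a product as a sum over words, counting equivalence classes of words and permutations, and iterating a Poincar\'e inequality for the converse. Its extension to several factors by Cristofaro and Peccati \cite{CP25} also uses iterated differences and Poincar\'e inequalities.

The other two ingredients are the Poisson FMT itself and a bound on the fourth cumulant by the variance of the carr\'e du champ. They originate in \cite{DP18a}, where Ledoux's spectral approach \cite{Led12} is combined with the Mecke formula and Stein's method under extra integrability assumptions. D\"obler, Vidotto and Zheng \cite{DVZ18} removed those assumptions by constructing a continuous family of exchangeable pairs. Recently, Zheng \cite{Zhe26} removed them in a second way, by constructing a martingale of Charlier polynomials that converges in $L^4$ and passing to the limit in the results of \cite{DP18a}.

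\smallskip

We replace these constructions by three observations.
\begin{enumerate}[1)]
\item The exponential functional $\ee(w)$ of a Poisson measure is \emph{bounded} when $-1\le w\le0$. Hence $\E[I_p(f)I_q(g)\ee(w)]$ is continuous in $(f,g)\in L^2\times L^2$, and can be read off from a generating function. Both directions of the product formula follow from this one computation.
\item The identity $(b-a)^4=4(b-a)(b^3-a^3)-3(b^2-a^2)^2$ computes the fourth moment of the add-one cost of a multiple integral $F$. The only delicate term is the one containing $F^3$. It has a sign, so monotone convergence handles it for every $F\in L^4$.
\item The carr\'e du champ weights the two ends of a jump equally. The error in the chain rule is therefore the error of the trapezoidal rule, and it is controlled by the quantity computed in 2).
\end{enumerate}
From stochastic analysis we need only the chaos decomposition and the two standard formulae recalled in Section \ref{s:frame}. The results are Theorem \ref{prod} (product formula), Theorem \ref{fmt} (dimension one) and Theorem \ref{mfmt} (any dimension). All three statements are due to \cite{DP18b}; our contribution is the proof.

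\smallskip

Several of the devices have a history. Exponential functionals were used to derive product formulae in \cite{LS04,AHS20}; the point here is that the bounded ones dispose of all integrability questions. The formula obtained in 2) is a rearrangement of an identity from \cite[Lemma 3.2]{DP18a}, extended to $L^4$ in \cite[Section 1.3]{Zhe26}, and its positivity is a case of the Stroock--Varopoulos inequality \cite{Var85}. Symmetry was used to gain an order in a Taylor remainder, for exchangeable pairs, by Fang and Koike \cite{FK22}. The differential equation for the characteristic function is used as in \cite{NO08}, and the multivariate step follows the strategy of \cite{CNPP16,DVZ18}.

\section{The general product formula on the Poisson space}
Let $\eta$ be a Poisson random measure with $\sigma$-finite control $\mu$ on an arbitrary measurable space $(\Z,\scrZ)$. It is defined on $(\Omega,\mathscr F,\P)$, where $\mathscr F=\sigma(\eta)$. Put $\scrZ_\mu:=\{B\in\scrZ:\mu(B)<\infty\}$. We write $\widetilde f$ for the symmetrization of a kernel $f$, and $L^2_s(\mu^p)$ for the symmetric elements of $L^2(\mu^p)$, with $L^2_s(\mu^0)=\R$. The multiple Wiener--It\^o integrals with respect to $\eta-\mu$ satisfy
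\[
\E[I_p(f)I_q(g)]=\delta_{p,q}\,p!\,\langle \widetilde f,\widetilde g\rangle ,
\]
and $L^2(\P)$ is the orthogonal sum of the chaoses $C_k:=I_k(L^2_s(\mu^k))$, $k\ge0$ (see \cite{Las16}). Let $J_k$ be the projection onto $C_k$. The \emph{Ornstein--Uhlenbeck generator} is $L:=-\sum_k kJ_k$, with its natural domain in $L^2(\P)$. For $X,Y,XY\in\dom L$, the \emph{carr\'e du champ} is
\[
\Gamma(X,Y):=\tfrac12\bigl(L(XY)-XLY-YLX\bigr).
\]

For $f\in L^2_s(\mu^p)$, $g\in L^2_s(\mu^q)$ and $0\le l\le r\le p\wedge q$, define the \emph{contraction}
\[
(f\star_r^l g)(y,t,s):=\int_{\Z^l}f(x,y,t)\,g(x,y,s)\,\mu^l(dx),
\]
where $y\in\Z^{r-l}$, $t\in\Z^{p-r}$ and $s\in\Z^{q-r}$. Let $B\in\scrZ_\mu$ and $k=p+q-r-l$. The Cauchy--Schwarz inequality, applied in $t$, in $s$ and then in $(x,y)$, gives
\begin{equation}\label{loc}
\int_{B^k}\bigl(|f|\star_r^l|g|\bigr)\,d\mu^k\le\mu(B)^{(p+q-2r)/2}\,\norm f\norm g .
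\end{equation}
Thus contractions are defined almost everywhere and are integrable on every such $B^k$. The kernel $f\otimes_r g:=f\star_r^r g$ has $L^2$-norm at most $\norm f\norm g$, but the others need not be square-integrable. For $k\geq0$, set
\begin{equation}\label{hk}
h_k:=\sum_{\substack{0\le l\le r\le p\wedge q\\ r+l=p+q-k}} r!\binom pr\binom qr\binom rl\;\widetilde{f\star_r^l g}.
\end{equation}
The sum is empty, and $h_k=0$, unless $|p-q|\le k\le p+q$. The extreme kernels $h_0=\delta_{p,q}\,p!\langle f,g\rangle$ and $h_{p+q}=f\sotimes g:=\widetilde{f\otimes g}$ are always square-integrable.

\begin{theorem}[General product formula {\cite[Theorem 2.2]{DP18b}}]\label{prod}
Let $p,q\ge1$, $f\in L^2_s(\mu^p)$ and $g\in L_s^2(\mu^q)$. Then $I_p(f)I_q(g)\in L^2(\P)$ if and only if $h_k\in L^2(\mu^k)$ for every $k$, and then
\[
I_p(f)I_q(g)=\sum_{k=0}^{p+q}I_k(h_k).
\]
\end{theorem}

The proof is given in Section \ref{s:prod}.

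\section{The extended fourth moment theorem}
We use the convention that $\norm h=\infty$ if $h$ is not square-integrable.

\begin{theorem}[Extended FMT {\cite[Theorem 3.1]{DP18b}}]\label{fmt}
Let $p\ge1$ be fixed, and let $F_n=I_p(f_n)$, with $f_n\in L^2_s(\mu^p)$, satisfy $\E[F_n^2]\to1$. Write $h_k^{(n)}$ for the kernels \eqref{hk} associated with $f=g=f_n$. Among the conditions
\begin{enumerate}[{\normalfont(i)}]
\item $F_n$ converges in distribution to $N(0,1)$;
\item $\E[F_n^4]\to3$;
\item $\norm{h_k^{(n)}}\to0$ for $1\le k\le 2p-1$, and $\norm{f_n\otimes_rf_n}\to0$ for $1\le r\le p-1$;
\item $F_n\in L^4(\P)$ for large $n$, and $\Gamma(F_n,F_n)\to p$ in $L^2(\P)$ (equivalently, $\Var\Gamma(F_n,F_n)\to0$);
\item $\norm{h_k^{(n)}}\to0$ for $1\le k\le 2p-1$,
\end{enumerate}
the last four are equivalent and imply the first. If $(F_n^4)$ is uniformly integrable, all five are equivalent.
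\end{theorem}

We shall compare every condition with (v). For $F=I_p(f)$, with $f\in L^2_s(\mu^p)$ and $h_k$ the kernels associated with $g=f$, put
\[
\Delta(F):=\sum_{k=1}^{2p-1}k!\norm{h_k}^2,\qquad
R(F):=(p!)^2\sum_{r=1}^{p-1}\binom pr^2\norm{f\otimes_rf}^2 .
\]
By Theorem \ref{prod}, $F\in L^4(\P)$ if and only if $\Delta(F)<\infty$. The following estimates are proved in Section \ref{s:est}.

\begin{prop}\label{est}
Let $p\geq1$, $F\in C_p\cap L^4(\P)$ and $\sigma^2:=\E[F^2]$. Then:
\begin{enumerate}[{\normalfont(a)}]
\item $\E[F^4]-3\sigma^4=\Delta(F)+R(F)$;
\item $\E[\Gamma(F,F)]=p\sigma^2$ and $\frac14\Delta(F)\le\Var\Gamma(F,F)\le p^2\Delta(F)$;
\item $R(F)\le2\Delta(F)$;
\item $\bigl|\E[e^{itF}]-e^{-\sigma^2t^2/2}\bigr|\le\frac{t^2}{2}\sqrt{\Delta(F)}+\frac{t^4}{12}\Delta(F)$ for all $t\in\R$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{fmt}]
Each of (ii)--(v) forces $F_n\in L^4(\P)$ for large $n$, so Proposition \ref{est} applies. Condition (v) says that $\Delta(F_n)\to0$, and (iii) says that $\Delta(F_n)+R(F_n)\to0$. Hence (a) gives (ii)$\Leftrightarrow$(iii), (b) gives (iv)$\Leftrightarrow$(v), and (c) gives (iii)$\Leftrightarrow$(v). By (d) and L\'evy's continuity theorem, (v) implies (i). Under uniform integrability, (i) implies convergence of the fourth moments, which is (ii).
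\end{proof}

\begin{remark}
Parts (a) and (c) give $\Delta(F)\le\E[F^4]-3\sigma^4\le3\Delta(F)$, with constants that do not depend on $p$.
\end{remark}

\subsection{The multivariate theorem}

\begin{theorem}[Extended multivariate FMT {\cite[Theorem 3.4]{DP18b}}]\label{mfmt}
Fix $p_1,\dots,p_d\ge1$. Let $F^{(n)}=(F^{(n)}_1,\dots,F_d^{(n)})$, with $F_j^{(n)}\in C_{p_j}$, have covariance matrices converging to $V$. Let {\normalfont(i)} be the condition that $F^{(n)}$ converges in distribution to $N(0,V)$. Let {\normalfont(ii)--(v)} be the conditions of Theorem \ref{fmt} imposed on every coordinate, where the limits in {\normalfont(ii)} and {\normalfont(iv)} are now $3V(j,j)^2$ and $p_jV(j,j)$. Then {\normalfont(ii)--(v)} are equivalent and imply {\normalfont(i)}. If $((F^{(n)}_j)^4)_n$ is uniformly integrable for each $j$, all five conditions are equivalent.
\end{theorem}

Proposition \ref{est} allows any variance. The preceding proof, applied to each coordinate, therefore gives everything except (v)$\Rightarrow$(i). That implication is proved in Section \ref{s:multi}.

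\section{Poisson functionals and technical framework}\label{s:frame}
The \emph{add-one cost} of $X=\mathfrak f(\eta)$ is $D_zX:=\mathfrak f(\eta+\delta_z)-\mathfrak f(\eta)$. Up to a $\P\otimes\mu$-null set, it does not depend on the representative $\mathfrak f$. Directly from the definition,
\begin{align}
D(XY)&=X\,DY+Y\,DX+DX\,DY,\label{rule}\\
D\phi(X,Y)&=\phi(X+DX,Y+DY)-\phi(X,Y).\label{chain}
\end{align}
We use two standard facts, valid for every $X\in L^2(\P)$; see \cite{LP11} or \cite[Theorems 2 and 3]{Las16}. First,
\begin{equation}\label{LP}
J_kX=I_k(\phi_k),\qquad \phi_k(z_1,\dots,z_k)=\frac1{k!}\E[D_{z_1}\cdots D_{z_k}X].
\end{equation}
Second, as an equality in $[0,\infty]$,
\begin{equation}\label{energy}
\int_\Z\E[(D_zX)^2]\,\mu(dz)=\sum_{k\ge1}k\,\E[(J_kX)^2].
\end{equation}
Let $\dom D\supseteq\dom L$ be the set of $X\in L^2(\P)$ for which \eqref{energy} is finite. By \eqref{chain}, a Lipschitz function of two elements of $\dom D$ is again in $\dom D$. Polarizing \eqref{energy} gives
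\begin{equation}\label{ibp}
\En(X,Y):=\int_\Z\E[D_zX\,D_zY]\,\mu(dz)=-\E[Y\,LX]
\end{equation}
for $X\in\dom L$ and $Y\in\dom D$. This extends linearly to complex-valued $Y$.

\section{Proof of the product formula}\label{s:prod}
Let $\calS$ be the set of simple functions $u=\sum_i c_i\one_{B_i}$, with finitely many disjoint $B_i\in\scrZ_\mu$, and write $\mu(u):=\int u\,d\mu$. Define
\[
\ee(u):=e^{-\mu(u)}\prod_i(1+c_i)^{\eta(B_i)}\qquad(0^0:=1).
\]
One reads off that
\begin{equation}\label{exp}
\E[\ee(u)]=1,\qquad \ee(u)\ee(v)=e^{\mu(uv)}\ee(u+v+uv),\qquad D_z\ee(u)=u(z)\ee(u).
\end{equation}
In particular $\ee(u)\in L^2(\P)$, and \eqref{LP} yields
\begin{equation}\label{expchaos}
\ee(u)=\sum_{k\ge0}\frac{I_k(u^{\otimes k})}{k!}.
\end{equation}
Let $\calS_-:=\{w\in\calS:-1\le w\le0\}$. For $w\in\calS_-$, the random variable $\ee(w)$ is bounded. These test functions suffice to identify both random variables and kernels.

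\begin{lemma}\label{unique}
\begin{enumerate}[{\normalfont(a)}]
\item If $X\in L^1(\P)$ and $\E[X\ee(w)]=0$ for all $w\in\calS_-$, then $X=0$ a.s.
\item Let $\phi$ be symmetric on $\Z^k$ and integrable on $B^k$ for all $B\in\scrZ_\mu$. If $\int\phi\,w^{\otimes k}d\mu^k=0$ for all $w\in\calS_-$, then $\phi=0$ a.e.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{exp}, the $\ee(w)$ span an algebra of bounded random variables. It contains the constants and all $2^{-\eta(B)}$, $B\in\scrZ_\mu$, so it generates $\mathscr F$. The monotone class theorem gives the claim.

(b) Take $w=-\sum_{i=1}^kt_i\one_{B_i}$, with arbitrary $B_i\in\scrZ_\mu$ and $t_i\in[0,1/k]$. The coefficient of $t_1\cdots t_k$ shows that $\phi$ has integral zero over $B_1\times\dots\times B_k$, and these rectangles determine $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{prod}]
We claim that, for all $f\in L^2_s(\mu^p)$, $g\in L^2_s(\mu^q)$ and $w\in\calS_-$,
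\begin{equation}\label{weak}
\E[I_p(f)I_q(g)\ee(w)]=\sum_{k=0}^{p+q}\int h_k\,w^{\otimes k}\,d\mu^k .
\end{equation}
Both sides are continuous bilinear forms in $(f,g)$: the left because $\ee(w)$ is bounded, the right by \eqref{loc}. By Lemma \ref{unique}(b), tensor powers of elements of $\calS$ span a dense subspace of each $L_s^2(\mu^k)$. We may thus take $f=u^{\otimes p}$ and $g=v^{\otimes q}$, with $u,v\in\calS$. By \eqref{exp}, for $s,t\in\R$,
\[
\E[\ee(su)\ee(tv)\ee(w)]=\exp\Bigl(s\mu(uw)+t\mu(vw)+st\bigl(\mu(uv)+\mu(uvw)\bigr)\Bigr).
\]
Expand the left side by \eqref{expchaos}, which converges absolutely in $L^2(\P)$, and compare the coefficients of $s^pt^q/(p!\,q!)$. The left side of \eqref{weak} is then seen to equal
\[
\sum_{r=0}^{p\wedge q}r!\binom pr\binom qr\sum_{l=0}^r\binom rl\,\mu(uv)^l\mu(uvw)^{r-l}\mu(uw)^{p-r}\mu(vw)^{q-r}.
\]
The product of the last four factors is $\int(f\star_r^lg)\,w^{\otimes(p+q-r-l)}d\mu^{p+q-r-l}$, so \eqref{weak} holds.

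On the other hand, \eqref{expchaos} shows that every $X=\sum_kI_k(\phi_k)\in L^2(\P)$, with symmetric $\phi_k$, satisfies
\begin{equation}\label{weak2}
\E[X\ee(w)]=\sum_{k\ge0}\int\phi_k\,w^{\otimes k}\,d\mu^k .
\end{equation}
If all $h_k$ are square-integrable, then \eqref{weak}, \eqref{weak2} and Lemma \ref{unique}(a) show that the integrable random variable $I_p(f)I_q(g)-\sum_kI_k(h_k)$ vanishes. Conversely, suppose that $X=I_p(f)I_q(g)\in L^2(\P)$. Replace $w$ by $\theta w$, $\theta\in[0,1]$, in \eqref{weak} and \eqref{weak2}, and compare powers of $\theta$. Lemma \ref{unique}(b) gives $h_k=\phi_k\in L^2(\mu^k)$ for every $k$.
\end{proof}

\section{Proof of the fourth moment estimates}\label{s:est}
Let $F=I_p(f)\in L^4(\P)$, and abbreviate $\Delta=\Delta(F)$ and $R=R(F)$. By Theorem \ref{prod}, $a_k:=\E[(J_k(F^2))^2]=k!\norm{h_k}^2$, and $a_k=0$ for $k>2p$.

\subsection{The chaos decomposition of the square}
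We recall a classical identity (compare \cite[(5.2.12)]{NP12}). For $f,f'\in L^2_s(\mu^p)$ and $g,g'\in L^2_s(\mu^q)$,
\begin{equation}\label{sym}
(p+q)!\,\langle f\sotimes g,f'\sotimes g'\rangle=p!\,q!\sum_{r=0}^{p\wedge q}\binom pr\binom qr\langle f\otimes_rg',f'\otimes_rg\rangle .
\end{equation}
Indeed, the left side is the sum of $\langle f\otimes g,(f'\otimes g')\circ\pi\rangle$ over all permutations $\pi$ of the $p+q$ variables. There are $p!\,q!\binom pr\binom qr$ permutations for which $f$ and $g'$ share exactly $r$ variables, and each contributes $\langle f\otimes_rg',f'\otimes_rg\rangle$.

\begin{proof}[Proof of Proposition \ref{est}(a) and (b)]
Take all four kernels in \eqref{sym} equal to $f$. The terms $r=0$ and $r=p$ both equal $\sigma^4$, so
\begin{equation}\label{ak}
a_0=\sigma^4,\qquad a_1+\dots+a_{2p-1}=\Delta,\qquad a_{2p}=2\sigma^4+R .
\end{equation}
Adding these gives (a). Next,
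\[
\Gamma(F,F)=\tfrac12L(F^2)+pF^2=\sum_{k=0}^{2p-1}\Bigl(p-\frac k2\Bigr)J_k(F^2).
\]
This has mean $p\sigma^2$ and variance $\sum_{k=1}^{2p-1}(p-k/2)^2a_k$, which gives (b).
\end{proof}

\subsection{The fourth moment of the add-one cost}
Part (c) of Proposition \ref{est} is contained in the next lemma.

\begin{lemma}\label{key}
With $Q(F):=\int_\Z\E[(D_zF)^4]\,\mu(dz)$, one has
\[
Q(F)+2pR=\sum_{k=1}^{2p-1}(4p-3k)\,a_k .
\]
In particular, $R\le2\Delta$ and $Q(F)\le4p\Delta$.
\end{lemma}

\begin{proof}
Write $a=F$ and $b=F+D_zF$. The function $\phi_M(x):=\int_0^x3y^2\one_{\{|y|\le M\}}dy$ is Lipschitz, so \eqref{ibp} gives
\[
\int_\Z\E\bigl[(b-a)(\phi_M(b)-\phi_M(a))\bigr]\mu(dz)=p\,\E[F\phi_M(F)].
\]
Both integrands are nonnegative and increase with $M$. By monotone convergence, and by \eqref{energy} applied to $F^2$, respectively,
\[
\int_\Z\E\bigl[(b-a)(b^3-a^3)\bigr]\mu(dz)=p\sum_{k=0}^{2p}a_k,\qquad
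\int_\Z\E\bigl[(b^2-a^2)^2\bigr]\mu(dz)=\sum_{k=0}^{2p}ka_k .
\]
Both quantities are finite. Since $(b-a)^4=4(b-a)(b^3-a^3)-3(b^2-a^2)^2$, we obtain $Q(F)=\sum_{k=0}^{2p}(4p-3k)a_k$. By \eqref{ak}, the terms $k=0$ and $k=2p$ add up to $-2pR$.
\end{proof}

\subsection{The characteristic function}
The following lemma serves in every dimension.

\begin{lemma}\label{cf}
Let $X,Y,XY\in\dom L$, with $X=-LY$, and put $\sigma^2:=\E[X^2]$. Then, for all $t\in\R$,
\[
\bigl|\E[e^{itX}]-e^{-\sigma^2t^2/2}\bigr|\le\frac{t^2}2\sqrt{\Var\Gamma(X,Y)}+\frac{t^4}{48}\,T,
\]
where $T:=\int_\Z\E\bigl[|D_zX|^3|D_zY|\bigr]\mu(dz)$.
\end{lemma}

\begin{proof}
We may assume $T<\infty$. We first check that $U:=e^{itX}$ satisfies
\begin{equation}\label{gamma}
\E[U\,\Gamma(X,Y)]=\int_\Z\E\bigl[(U+\tfrac12D_zU)\,D_zX\,D_zY\bigr]\mu(dz).
\end{equation}
Choose $\chi\in C^1_c(\R^2)$ with $\chi(0,0)=1$, and let $W:=U\chi(X/m,Y/m)$. Then $W$, $XW$ and $YW$ are Lipschitz functions of $(X,Y)$. By \eqref{ibp} and then \eqref{rule},
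\begin{align*}
2\,\E[W\,\Gamma(X,Y)]&=\En(Y,XW)+\En(X,YW)-\En(XY,W)\\
&=\int_\Z\E\bigl[(2W+D_zW)\,D_zX\,D_zY\bigr]\mu(dz).
\end{align*}
As $\Gamma(X,Y)$ and $DX\,DY$ are integrable, \eqref{gamma} follows by dominated convergence as $m\to\infty$.

The trapezoidal rule gives $|e^{ib}-e^{ia}-\frac i2(b-a)(e^{ia}+e^{ib})|\le\frac1{12}|b-a|^3$ for real $a,b$. Thus
\[
\bigl|DU-it\,(U+\tfrac12DU)\,DX\bigr|\le\tfrac1{12}|t\,DX|^3 .
\]
Let $\psi(t):=\E[e^{itX}]$. By \eqref{ibp}, $\psi'(t)=i\,\E[XU]=i\,\En(Y,U)$. The last inequality and \eqref{gamma} therefore give
\[
\bigl|\psi'(t)+t\,\E[U\,\Gamma(X,Y)]\bigr|\le\tfrac1{12}|t|^3\,T.
\]
Since $\E[\Gamma(X,Y)]=-\E[X\,LY]=\sigma^2$, it follows that
\[
|\psi'(t)+\sigma^2t\,\psi(t)|\le|t|\sqrt{\Var\Gamma(X,Y)}+\tfrac1{12}|t|^3\,T.
\]
To conclude, insert this bound in
\[
\psi(t)-e^{-\sigma^2t^2/2}=\int_0^te^{-\sigma^2(t^2-s^2)/2}\bigl(\psi'(s)+\sigma^2s\,\psi(s)\bigr)\,ds.\qedhere
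\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{est}(d)]
Take $X=F$ and $Y=F/p$. Then $\Var\Gamma(X,Y)\le\Delta$ by (b), and $T=Q(F)/p\le4\Delta$ by Lemma \ref{key}.
\end{proof}

This completes the proof of Theorem \ref{fmt}.

\subsection{Vectors}\label{s:multi}
One more estimate is needed, for the mixed terms.

\begin{lemma}\label{mixed}
If $F=I_p(f)$ and $G=I_q(g)$ are in $L^4(\P)$ and $1\le p\le q$, then
\[
\Var\Gamma(F,G)\le q^2\sqrt{\E[F^4]\,\Delta(G)} .
\]
\end{lemma}

\begin{proof}
By Theorem \ref{prod}, $\E[F^2G^2]$ can be expanded in two ways:
\[
\sum_{k=0}^{p+q}\E[(J_k(FG))^2]=\sum_{k=0}^{p+q}\E[J_k(F^2)J_k(G^2)].
\]
Let $A$ and $B$ be the contributions of $k\in\{0,p+q\}$ to the left and right sides. By \eqref{sym},
\begin{align*}
A&=\E[FG]^2+p!\,q!\sum_{r=0}^p\binom pr\binom qr\norm{f\otimes_rg}^2,\\
B&=\E[F^2]\E[G^2]+\delta_{p,q}\,(p!)^2\sum_{r=0}^p\binom pr^2\langle f\otimes_rg,g\otimes_rf\rangle .
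\end{align*}
In each line, the term $r=0$ equals the first term of the other line. For $r\ge1$, the terms of $A$ dominate those of $B$, by the Cauchy--Schwarz inequality. Hence $A\ge B$. As $p+q-1\le2q-1$, we deduce that
\[
\sum_{k=1}^{p+q-1}\E[(J_k(FG))^2]\le\sum_{k=1}^{p+q-1}\E[J_k(F^2)J_k(G^2)]\le\sqrt{\E[F^4]\,\Delta(G)} .
\]
It remains to note that $\Gamma(F,G)=\frac12\sum_{k=0}^{p+q-1}(p+q-k)J_k(FG)$.
\end{proof}

\begin{proof}[Proof of {\normalfont(v)$\Rightarrow$(i)} in Theorem \ref{mfmt}]
Under (v), $\Delta(F_j^{(n)})\to0$ for every $j$, and the fourth moments are bounded for large $n$ by (ii). Fix $c\in\R^d$ and put
\[
X_n:=\sum_jc_jF_j^{(n)},\qquad Y_n:=\sum_j\frac{c_j}{p_j}F^{(n)}_j .
\]
Then $X_n=-LY_n$, and $X_nY_n\in\dom L$ for large $n$ by Theorem \ref{prod}. Lemma \ref{mixed} and bilinearity give $\Var\Gamma(X_n,Y_n)\to0$. By Lemma \ref{key}, $DX_n$ and $DY_n$ tend to zero in $L^4(\P\otimes\mu)$, so the quantity $T$ of Lemma \ref{cf} tends to zero by H\"older's inequality. That lemma, with $t=1$, now yields $\E[e^{iX_n}]\to e^{-c^TVc/2}$. Since $c$ is arbitrary, (i) follows.
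\end{proof}

\end{document}
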